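\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\DecGen}{DecGen}
\DeclareMathOperator{\DecEx}{DecEx}
\DeclareMathOperator{\GeoGen}{GeoGen}
\DeclareMathOperator{\GeoEx}{GeoEx}
\DeclareMathOperator{\SplGen}{SplGen}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
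\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ol}{\overline}

\title{Decomposition matrices are trivial away from the Schur ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thiel proved that the decomposition matrices of a finite free algebra over a noetherian domain are generically trivial if the generic fiber splits. We determine exactly where they are non-trivial, over any integral domain and, for geometric fibers, without splitting assumptions. To each simple module of the generic fiber we attach a non-zero ideal which generalizes its Schur element. Over a noetherian base we show that every component of the exceptional locus has codimension at most one more than the dimension of the generic Jacobson radical. This follows from a finer bound for each simple module, and both bounds are optimal. The locus is a divisor for all families with a given generic fiber if and only if that fiber is a product of matrix algebras and local algebras. Finally, for the restricted rational Cherednik algebra of any complex reflection group we prove that the exceptional locus is the Calogero--Moser hyperplane arrangement.
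\end{abstract}

\maketitle

\section*{Introduction}

A family of finite-dimensional algebras is usually studied by comparing its members with the generic one. For group algebras the comparison is Brauer's reduction modulo $p$, and in general it is given by the decomposition maps of Geck and Rouquier \cite{GR}. Let $A$ be an algebra which is free of finite rank over an integral domain $R$ with fraction field $K$. A decomposition map at a prime $\fp$ is \emph{trivial} if it matches the simple modules of the generic fiber $A^K$ bijectively with those of the fiber $A(\fp)$. Write $\DecGen(A)$ for the set of primes at which decomposition maps exist and are all trivial, and $\DecEx(A)$ for its complement. Extending work of Geck \cite{Ge} on one-dimensional base rings, Thiel \cite[Theorems 2.1 and 2.3]{Th1} proved that $\DecGen(A)$ contains a dense open set if $R$ is noetherian and $A^K$ splits, and that it is open if moreover all fibers split.

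These theorems do not say where $\DecEx(A)$ lies or how large it is. In \cite[\S7]{Th1} Thiel asks for equations and generalized Schur elements, whether the locus is pure of codimension one, and whether the hypotheses can be removed. His later paper \cite{Th2} shows that the corresponding locus for blocks is a divisor under suitable hypotheses, and records that $\DecGen(A)$ had not been described. The closest results on equations known to us are the following.
\begin{enumerate}
\item If $R$ is normal, $A$ is symmetric and $A^K$ is split semisimple, the locus is cut out by the Schur elements; see \cite[\S7]{GP} and \cite[Proposition 2.4]{Th1}.
\item For prime affine PI algebras, and for Cayley--Hamilton algebras in characteristic zero, Brown and Yakimov \cite{BY} describe the zero sets of discriminant ideals by sums of squares of dimensions of simple modules.
\end{enumerate}

We answer these questions. First, we remove the noetherian hypothesis and, by passing to geometric fibers, the splitting hypotheses, and we give an explicit discriminant (Theorem \ref{thm:locus}). The proof is short. It uses a trace form in the spirit of (b), and the openness it yields is close to Gabriel's semicontinuity of the radical \cite{Ga}. We then divide the locus among the simple modules $S$ of $A^K$. The part belonging to $S$ is the zero set of the \emph{Schur ideal} $\fc_S$, which consists of the scalars for which the Schur relations for $S$ can be solved in $A$ (Theorem \ref{thm:schur}).

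Our central result concerns the size of the locus. Purity fails, but if $R$ is noetherian, then every irreducible component has
\[
\text{codimension}\ \le\ 1+\dim\Jac(A^{\ol K}),
\]
whatever the dimension and the singularities of $R$. We prove a finer bound for each Schur ideal and show that both bounds are attained (Theorem \ref{thm:codim}). This leads to a classification of the generic fibers which force purity (Theorem \ref{thm:purity}). The proof compares two estimates for the \'etale cohomology of a scheme of idempotents. The use of the affine Lefschetz theorem to produce degeneracy loci goes back to Fulton and Lazarsfeld \cite{FL}, and our argument is modeled on Graham's treatment of symmetric matrices of constant rank \cite{Gr}.

Finally, we treat the motivating example of \cite{Th1}, the restricted rational Cherednik algebra. Its exceptional locus is left undetermined in \cite[Example 2.8]{Th1}, and in \cite[\S7]{Th3} it is asked whether the exceptional parameters form a union of hyperplanes. Bellamy, Schedler and Thiel \cite{BST} proved this for blocks. Building on their theorem and on Namikawa's deformation theory, we prove it for simple modules, with the same hyperplanes (Theorem \ref{thm:cherednik}).

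We set up decomposition maps in \S\ref{sec:dec}, and we state the theorems and give examples in \S\ref{sec:main}. The discriminant is treated in \S\ref{sec:trace}, the Schur ideals in \S\ref{sec:schur}, the codimension in \S\ref{sec:idem}, purity in \S\ref{sec:purity}, and Cherednik algebras in \S\ref{sec:cherednik}. In \S\ref{sec:questions} we list what remains open.

\section{Decomposition maps}\label{sec:dec}

In this section we recall the construction of \cite{GR} in a form adapted to geometric fibers.

\begin{quote}
In all that follows, $R$ is an integral domain with fraction field $K$, and $A$ is a non-zero $R$-algebra with a finite $R$-basis $a_1,\dots,a_m$.
\end{quote}

For a commutative $R$-algebra $T$ we put $A^T=T\otimes_RA$. We denote by $A(\fp)$ the fiber over the residue field $\mathrm k(\fp)$, and by $A(\ol\fp)$ the fiber over its algebraic closure. Let $\ol K$ be an algebraic closure of $K$ and let $\ol R$ be the integral closure of $R$ in $\ol K$. We write $\Irr$ for the set of isomorphism classes of simple modules.

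\subsection{Generic characteristic polynomials}

Let $F$ be a field over $R$, and let $V$ be a finite-dimensional $A^F$-module with representation $\rho_V$ and character $\chi_V$. Following Frobenius, we consider
\[
P_V(t,X)=\det\Big(X-\sum_k t_k\,\rho_V(a_k)\Big)\in F[t_1,\dots,t_m,X].
\]
Substituting the coordinates of an element $x$ for $t$ gives the characteristic polynomial $P_V(x,X)$ of $x$ on $V$. The polynomial $P_V$ is multiplicative in short exact sequences.

\begin{lemma}\label{lem:irr}
If $F$ is algebraically closed, then the $P_D$ with $D\in\Irr A^F$ are irreducible and pairwise distinct. Hence the multiplicity of $P_D$ in $P_V$ is the composition multiplicity $[V:D]$.
\end{lemma}

\begin{proof}
The map $A^F\to\prod_D\End_F(D)$ is surjective. So, after a linear change of variables, the $P_D$ are characteristic polynomials of generic matrices in disjoint sets of variables.
\end{proof}

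\subsection{Geometric decomposition maps}

A \emph{place} over $\fp$ is a valuation ring $\cO$ of $\ol K$ dominating $R_\fp$. Its residue field $F$ is algebraically closed. Every $S\in\Irr A^{\ol K}$ contains an $\cO$-free $A^\cO$-lattice $L_S$, whose reduction we denote by $\ol L_S$. Thus $P_S$ has coefficients in every place, hence in $\ol R$, and its reduction is
\begin{equation}\label{eq:factor}
\ol P_S=\prod_{D\in\Irr A^F}P_D^{\,d_{S,D}},\qquad d_{S,D}=[\ol L_S:D].
\end{equation}
By Lemma \ref{lem:irr} the \emph{decomposition matrix} $(d_{S,D})$ does not depend on the lattices. It has no zero column, because the polynomial of the regular module of $A^{\ol K}$ reduces to that of the regular module of $A^F$.

\begin{definition}
The module $S$ is \emph{stable} at $\cO$ if $\ol L_S$ is simple and is not a constituent of any $\ol L_{S'}$ with $S'\neq S$. The decomposition matrix is \emph{trivial} if it is a permutation matrix or, equivalently, if all simple modules are stable. We write $\GeoGen(A)$ for the set of primes over which every place has a trivial decomposition matrix, and $\GeoEx(A)$ for its complement.
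\end{definition}

The set $\DecGen(A)$ of \cite{Th1} is defined in the same way with $A^K$ and $A(\fp)$, using \emph{$A$-gates} instead of places. These are local subrings of $K$ dominating $R_\fp$ over which all $A^K$-modules have free forms, and for which the classes of the reductions are defined over $\mathrm k(\fp)$. A prime in $\DecGen(A)$ is required to admit a gate. Gates exist at all primes in the set $\SplGen(A)$ of primes with split fiber \cite[\S1.2]{Th1}.

\subsection{Sufficiently large base rings}\label{sec:large}

We call $R$ \emph{sufficiently large} if $A^K$ splits and all $P_S$ have coefficients in $R$. This holds if $R$ is normal and $A^K$ splits. Every $R$ has a sufficiently large finite extension inside $\ol R$: adjoin the coefficients of the $P_S$ and integral generators of a finite splitting field.

Suppose that $R$ is sufficiently large, and identify $\Irr A^K$ with $\Irr A^{\ol K}$. By \eqref{eq:factor} the decomposition matrix depends only on $\fp$, and it can be read off by factoring the $P_S$ over any algebraically closed field containing $\mathrm k(\fp)$. We put
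\[
\Ex(S)=\{\fp\in\Spec(R)\mid S\text{ is not stable at }\fp\}.
\]
Any domain $T\supseteq R$ is again sufficiently large, and $\Ex(S)$ is replaced by its preimage in $\Spec(T)$.

\section{The main theorems}\label{sec:main}

We begin with the locus as a whole. Put
\[
\chi=\sum_{S\in\Irr A^{\ol K}}\chi_S,\qquad N=\sum_{S\in\Irr A^{\ol K}}(\dim S)^2 .
\]
Let $\mathfrak D$ be the ideal of $\ol R$ generated by the $N\times N$ minors of the matrix $(\chi(a_ka_l))_{k,l}$, and let $\fd_A=R\cap\mathfrak D$.

\begin{theorem}\label{thm:locus}
For any integral domain $R$ and any $\fp\in\Spec(R)$ the following are equivalent:
\begin{enumerate}
\item The decomposition matrix is trivial for some place over $\fp$.
\item $\fp\in\GeoGen(A)$.
\item $\dim\Jac A(\ol\fp)=\dim\Jac A^{\ol K}$.
\item $\fp\not\supseteq\fd_A$.
\end{enumerate}
The set $\GeoGen(A)$ is non-empty, open and quasi-compact. Every subset of $\Spec(R)$ with these three properties occurs for some $A$.
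\end{theorem}

For the decomposition maps of \cite{Th1} this has the following consequence, again with no assumption on $R$.

\begin{corollary}\label{cor:gates}
\leavevmode
\begin{enumerate}
\item Suppose that $A^K$ splits. Then $\DecGen(A)$ is a neighborhood of the generic point. At a prime $\fp\in\SplGen(A)$ the decomposition map of any one gate is trivial if and only if $\fp\not\supseteq\fd_A$. In particular, $\DecEx(A)=\GeoEx(A)=\mathrm V(\fd_A)$ if all fibers split.
\item If $A^K$ does not split, then $\DecGen(A)\cap\SplGen(A)=\emptyset$. So, if $R$ is of finite type over an algebraically closed field, $\DecGen(A)$ is a neighborhood of the generic point if and only if $A^K$ splits.
\end{enumerate}
\end{corollary}

Part (b) and Example \ref{ex:quaternion} show that the splitting hypotheses cannot be dropped without passing to geometric fibers. We now look at one simple module at a time.

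\begin{definition}
Let $R$ be sufficiently large and let $S\in\Irr A^K$. The \emph{Schur ideal} $\fc_S$ is the set of $c\in R$ for which there are finitely many $u_k,v_k\in A$ such that, for all $x\in A$ and all $S'\in\Irr A^K$,
\begin{equation}\label{eq:schur}
\sum_k\chi_S(xu_k)\,\rho_{S'}(v_k)=\begin{cases}c\,\rho_S(x)&\text{if }S'=S,\\ 0&\text{if }S'\ne S.\end{cases}
\end{equation}
\end{definition}

This is an ideal, since the left side is linear in $\sum u_k\otimes v_k$. Its zero set can be computed from two finitely generated ideals. Let $n=\dim S$, let $\mathfrak g_S$ be generated by the $n^2\times n^2$ minors of $(\chi_S(a_ka_l))_{k,l}$, and let $\mathfrak r_S$ be generated by the coefficients of
\[
r_S=\prod_{S'\neq S}\Res_X(P_S,P_{S'})\in R[t].
\]

\begin{theorem}\label{thm:schur}
Let $R$ be sufficiently large.
\begin{enumerate}
\item $\Ex(S)=\mathrm V(\fc_S)=\mathrm V(\mathfrak g_S\mathfrak r_S)$. In particular, $\fc_S\neq0$ for every $S$, and $\GeoEx(A)=\bigcup_S\mathrm V(\fc_S)$.
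\item If $R$ is normal, $A$ is symmetric and $A^K$ is semisimple, then $\fc_S$ is generated by the Schur element of $S$.
\end{enumerate}
\end{theorem}

To measure these sets we use an invariant of the generic fiber. Let $S$ be a simple module of a split finite-dimensional algebra with radical $J$, and let $e$ be a primitive idempotent with $eS\ne0$. Put
\[
\alpha(S)=\dim eJ(1-e),\qquad\beta(S)=\dim(1-e)Je,\qquad\delta(S)=\alpha(S)+\beta(S).
\]
These numbers do not depend on $e$ and are unchanged by field extensions. Clearly $\delta(S)\le\dim J$.

\begin{theorem}\label{thm:codim}
Let $R$ be noetherian.
\begin{enumerate}
\item If $R$ is sufficiently large, every irreducible component of $\Ex(S)$ has codimension at most $1+\delta(S)$.
\item In general, every irreducible component of $\GeoEx(A)$ has codimension at most
\[
1+\max_{S\in\Irr A^{\ol K}}\delta(S)\ \le\ 1+\dim\Jac A^{\ol K}.
\]
\item The bound in (a) is attained for all values of $\dim S$, $\alpha(S)$ and $\beta(S)$. The last bound in (b) is attained, over a polynomial ring, for every dimension of the radical.
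\end{enumerate}
\end{theorem}

So the locus is pure of codimension one whenever all $\delta(S)$ vanish. No other generic fiber guarantees this.

\begin{theorem}\label{thm:purity}
For a finite-dimensional algebra $\Lambda$ over an algebraically closed field $k$ the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is a product of matrix algebras over $k$ and local algebras.
\item Whenever $R\supseteq k$ is noetherian and $A^{\ol K}\cong\ol K\otimes_k\Lambda$, the set $\GeoEx(A)$ is empty or pure of codimension one.
\end{enumerate}
If (a) fails, there is a finite free algebra $A$ over $k[s,t]$ with split fibers and with $A^K\cong K\otimes_k\Lambda$ such that $\DecEx(A)$ consists of the origin alone.
\end{theorem}

Purity may still hold for a particular family. Let $W$ be a finite complex reflection group, let $\cC$ be its space of parameters, and let $\ol\bH$ be its generic restricted rational Cherednik algebra over $\CC[\cC]$. This is a finite free algebra with split fibers \cite[Example 2.8]{Th1}. Let $\cE\subseteq\cC$ be the locus where the fiber $\ol H_c$ has fewer blocks than for generic $c$. By \cite{BST} it is a finite union of hyperplanes, the \emph{Calogero--Moser hyperplanes}.

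\begin{theorem}\label{thm:cherednik}
$\DecEx(\ol\bH)=\cE$. In particular, the dimensions of the simple $\ol H_c$-modules are the same for all $c\notin\cE$.
\end{theorem}

\subsection{Examples}

\begin{example}\label{ex:munn}
Let $n\ge1$ and $\alpha,\beta\ge0$, and let $M$ be an $(n+\alpha)\times(n+\beta)$ matrix over $R$ which has rank $n$ over $K$. Following Munn \cite{Mu}, give $\Mat_{(n+\beta)\times(n+\alpha)}(R)$ the product $u\cdot v=uMv$, and let $A$ be obtained by adjoining an identity.

Over a field $F$ where $M$ has rank $r$, we can bring $M$ to the form $\mathrm{diag}(1_r,0)$. Taking the upper left $r\times r$ block is then multiplicative, with kernel of cube zero. So $A^F/\Jac A^F\cong F\times\Mat_r(F)$, and all fibers split. By Theorem \ref{thm:locus} and Corollary \ref{cor:gates}, $\DecEx(A)$ is the zero set of the $n\times n$ minors of $M$. For $n=1$ and $\beta=0$ this is the zero set of an arbitrary non-zero finitely generated ideal.

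Let $S$ be the simple $A^K$-module belonging to the factor $\Mat_n(K)$. For the primitive idempotent $e=E_{11}$, the spaces $eA^K$ and $A^Ke$ are the first row and the first column, and $eA^Ke=Ke$. Hence $\alpha(S)=\alpha$ and $\beta(S)=\beta$. The only other simple module has dimension one. So, for sufficiently large $R$, the decomposition matrix is trivial as soon as $S$ is stable, and $\Ex(S)=\DecEx(A)$.

Now let $R$ be the coordinate ring of the variety of $(n+\alpha)\times(n+\beta)$ matrices of rank at most $n$ over a field, and let $M$ be the generic matrix. This is a normal domain \cite{BV}, and $\Ex(S)$ has codimension
\[
n(n+\alpha+\beta)-(n-1)(n+\alpha+\beta+1)=1+\alpha+\beta .
\]
If $n=1$ and $\beta=0$, then $R$ is a polynomial ring and $\dim\Jac A^K=\alpha$.
\end{example}

\begin{example}\label{ex:quaternion}
Let $R=\CC[s,t]$, and let $A$ have basis $1,i,j,ij$ with $i^2=s$, $j^2=t^2$ and $ij=-ji$. If $st\notin\fp$, then $A(\fp)\cong\Mat_2(\mathrm k(\fp))$, because $t^2$ is a square. If $st\in\fp$, then $i$ or $j$ generates a nilpotent ideal with commutative quotient. Hence $\GeoGen(A)=\{st\neq0\}$.

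The only non-split fiber lies at the prime $(t)$, where the semisimple quotient is the field $\CC(\sqrt s)$. Thus $\SplGen(A)$ is not open, which answers the fifth question of \cite[\S7]{Th1} in the negative. Moreover, $R_{(t)}$ is a gate, and both $A^K$ and the fiber at $(t)$ have a unique simple module, of dimension two. So $\DecGen(A)=\{st\ne0\}\cup\{(t)\}$ is not open either.
\end{example}

\section{The trace form}\label{sec:trace}

The point of using $\chi$ is that it counts each simple module once, so that no multiplicity can vanish in positive characteristic when the decomposition matrix is trivial.

\begin{proof}[Proof of Theorem \ref{thm:locus}]
Fix a place $\cO$ over $\fp$ with residue field $F$, and put $m_D=\sum_Sd_{S,D}\ge1$. The reduction of $\chi$ is $\sum_Dm_D\chi_D$. The trace form of $\End_F(D)$ is non-degenerate, so the rank $\varrho$ of the reduction of $(\chi(a_ka_l))$ is the sum of $(\dim D)^2$ over those $D$ with $m_D\ne0$ in $F$. Therefore
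\[
\varrho\ \le\ \sum_D(\dim D)^2\ \le\ \sum_S\sum_Dd_{S,D}(\dim D)^2\ \le\ \sum_S\Big(\sum_Dd_{S,D}\dim D\Big)^2=N .
\]
The last inequality is an equality if and only if every row of the decomposition matrix has sum one. The middle one is an equality if and only if every column has sum one, and then the first is an equality too. Hence
\[
\text{the matrix is trivial}\iff\sum_D(\dim D)^2=N\iff\varrho=N .
\]
The condition in the middle is (c), and it does not involve $\cO$. So (a), (b) and (c) are equivalent.

The condition $\varrho=N$ says that $\mathfrak D$ is not contained in the center of $\cO$ on $\ol R$. These centers are exactly the primes of $\ol R$ over $\fp$. By lying over for $R/\fd_A\subseteq\ol R/\mathfrak D$, one of them contains $\mathfrak D$ if and only if $\fp\supseteq\fd_A$. This gives the equivalence with (d).

Thus $\GeoGen(A)$ is open, and by (c) it contains the generic point. The algebra $A$ descends to an algebra $A_0$ over a finitely generated subring $R_0\subseteq R$. By (c), $\GeoGen(A)$ is the preimage of the open subset $\GeoGen(A_0)$ of the noetherian space $\Spec(R_0)$, so it is quasi-compact. The last assertion follows from Example \ref{ex:munn} with $n=1$ and $\beta=0$.
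\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gates}]
Let $\fp\in\SplGen(A)$. Take any gate at $\fp$ and a place dominating it, with residue field $F$. A free form over the gate extends to a lattice over the place. So the two decomposition maps are intertwined by the scalar extensions from $K$ to $\ol K$ and from $\mathrm k(\fp)$ to $F$. The second extension is a bijection on simple modules.

If $A^K$ splits, so is the first. The two decomposition matrices then agree, and Theorem \ref{thm:locus} applies. Since $\SplGen(A)$ is a neighborhood of the generic point for any domain $R$ \cite[\S4]{Th1}, this proves (a).

If $A^K$ does not split, some simple module has length at least two over $\ol K$. Its reduction then has length at least two over $F$, hence over $\mathrm k(\fp)$, and $\fp\notin\DecGen(A)$. For the last claim, note that closed points are dense and have split fibers.
\end{proof}

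\section{Solving the Schur relations}\label{sec:schur}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
(a) We prove a cycle of three implications. Fix a place $\cO$ over $\fp$.

Suppose that \eqref{eq:schur} holds with $c\notin\fp$. Since $\rho_S(A)$ spans $\End(S)$, for every $\phi\in\End_\cO(L_S)$ the element
\[
c^{-1}\sum_k\tr(\phi\,\rho_S(u_k))\,v_k\in A^\cO
\]
acts as $\phi$ on $L_S$ and as zero on the other $L_{S'}$. Hence $\ol L_S$ is simple. Taking $\phi=1$ shows that it is not a constituent of any other $\ol L_{S'}$. So $S$ is stable at $\fp$.

Suppose that $S$ is stable at $\fp$. Then $\chi_S$ reduces to the character of a simple module of dimension $n$, so $\mathfrak g_S\not\subseteq\fp$. By Lemma \ref{lem:irr} the polynomial $\ol P_S$ is coprime to all other $\ol P_{S'}$, so $\mathfrak r_S\not\subseteq\fp$.

Suppose that $\mathfrak g_S\mathfrak r_S\not\subseteq\fp$. Choose $u_1,\dots,u_{n^2}$ and $w_1,\dots,w_{n^2}$ in $A$ with $g=\det(\chi_S(u_kw_l))\notin\fp$. Let $\xi=\sum_kt_ka_k\in A[t]$, and put
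\[
z=\prod_{S'\ne S}P_{S'}(t,\xi)\in A[t].
\]
By the Cayley--Hamilton theorem $z$ annihilates every $S'\neq S$, and $\det\rho_S(z)=\pm r_S$. Right multiplication by $\rho_S(z)$ on $n\times n$ matrices has determinant $\pm r_S^n$. Hence the matrix $G=(\chi_S(u_kw_lz))_{k,l}$ has determinant $\pm g\,r_S^n$, which does not lie in $\fp R[t]$.

In particular, the $\rho_S(w_lz)$ form a basis of the $n\times n$ matrices over $K(t)$. The coordinate vector of $\rho_S(x)$ in this basis is $G^{-1}(\chi_S(xu_k))_k$. Therefore the elements $u_k$ and $v_k=\sum_l\mathrm{adj}(G)_{lk}\,w_lz$ solve \eqref{eq:schur} over $R[t]$ with $c=\det G$. Comparing coefficients of monomials in $t$, we see that every coefficient of $\det G$ lies in $\fc_S$. Thus $\fc_S\not\subseteq\fp$.

This proves the two equalities. Since $S$ is stable at $(0)$, the ideal $\fc_S$ is non-zero.

(b) Let $\tau$ be the symmetrizing form and let $(a_k^\vee)$ be the dual basis. The Schur elements $c_S$ lie in $R$ and satisfy $\tau=\sum_Sc_S^{-1}\chi_S$ \cite[7.2.6 and 7.3.9]{GP}. Let $\varepsilon_S\in A^K$ be the central idempotent of $S$. Applying the identity $y=\sum_k\tau(ya_k)a_k^\vee$ to $y=c_Sx\varepsilon_S$ gives $\sum_k\chi_S(xa_k)a_k^\vee=c_Sx\varepsilon_S$. So $c_S\in\fc_S$.

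Conversely, \eqref{eq:schur} says that $\sum_k\chi_S(xu_k)v_k=c\,x\varepsilon_S$. Apply $\tau$ and put $w=\sum_k\tau(v_k)u_k\in A$. We get $\chi_S(xw)=(c/c_S)\chi_S(x)$ for all $x$, so $w$ acts on $S$ as the scalar $c/c_S$. This scalar is integral over $R$, hence lies in $R$.
\end{proof}

\section{The scheme of idempotents}\label{sec:idem}

In this section we prove Theorem \ref{thm:codim}. We use the following two results.

\begin{theorem}[Bruns \cite{Br}]\label{thm:bruns}
Let $M$ be a $p\times q$ matrix over a noetherian local ring, and let $r\ge1$. If the minors of size $r+1$ vanish and those of size $r$ generate a proper ideal, then this ideal has height at most $p+q-2r+1$.
\end{theorem}

\begin{theorem}[Gabber \cite{ILO}]\label{thm:gabber}
Let $T$ be a complete noetherian normal local domain of dimension $d\geq2$ with algebraically closed residue field. Let $U$ be its punctured spectrum, and let $\ell$ be a prime invertible in $T$.
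\begin{enumerate}
\item The \'etale $\ell$-cohomological dimension of $U$ is at most $2d-1$, and $H^{2d-1}(U,\ZZ/\ell)\neq0$.
\item If $Y$ is an affine $T$-scheme of finite type with fibers of dimension at most $h$, then $H^q(Y,\ZZ/\ell)=0$ for $q>d+h$.
\end{enumerate}
\end{theorem}

For (a) see Expos\'e XVIII-A, Theorem 1.1, and Expos\'e XVII, \S3, where the local cohomology in degree $2d$ is shown to have rank one. Part (b) is the affine Lefschetz theorem of Expos\'e XV, applied to $Y\to\Spec(T)$ and the dimension function $x\mapsto\dim\ol{\{x\}}$.

\subsection{Reduction to a complete base}\label{sec:complete}

Let $R$ be noetherian and sufficiently large. Fix $S$, and put $n=\dim S$, $\alpha=\alpha(S)$ and $\beta=\beta(S)$. Let $\fp$ be the generic point of a component of $\Ex(S)$, and let $d$ be its height. We must show that $d\le\alpha+\beta+1$, so we may assume that $d\ge2$.

There is a flat local extension $R'$ of $R_\fp$ which is complete and noetherian, with maximal ideal $\fp R'$ and algebraically closed residue field \cite[Chapitre 0, 10.3.1]{EGA}. It has dimension $d$. Divide it by a minimal prime of dimension $d$, and let $T$ be the normalization of the quotient, which is finite and local. By flatness $R\to T$ is injective. Only the maximal ideal of $T$ lies over $\fp$. By \S\ref{sec:large} we may replace $R$ by $T$, and so we assume the following.

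\begin{quote}
The ring $(R,\fm)$ is as in Theorem \ref{thm:gabber}. The module $S$ is stable at every point of $U=\Spec(R)\setminus\{\fm\}$, but not at $\fm$.
\end{quote}

The idempotents of $A$ form an affine $R$-scheme of finite type. It is smooth, because idempotents lift modulo nilpotent ideals. Let $y\in A^F$ be a geometric point of it. By \eqref{eq:factor}, for each $S'$ we have
\[
P_{S'}(y,X)=X^{\dim S'-r}(X-1)^r\quad\text{with}\quad r=\rk_{S'}(y):=\sum_Dd_{S',D}\dim yD .
\]
The function $\rk_{S'}$ has finitely many level sets and these are closed, so it is locally constant.

Let $Y$ be the open and closed subscheme on which $\rk_S=1$ and $\rk_{S'}=0$ for all $S'\ne S$. It is smooth and affine over $R$. Its geometric points over $K$ are the primitive idempotents belonging to $S$. Recall that decomposition matrices have no zero column. So at any geometric point $y$ of $Y$ there is exactly one simple module $D$ with $yD\ne0$, and
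\begin{equation}\label{eq:D}
\dim yD=1,\qquad d_{S,D}=1,\qquad d_{S',D}=0\quad\text{for }S'\ne S.
\end{equation}
We distinguish two cases.

\subsection{The closed fiber of $Y$ is non-empty}\label{sec:nonempty}

As $R$ is complete with algebraically closed residue field, there is a section $e\in Y(R)$. Put $f=1-e$. The modules $eAf$ and $fAe$ are free of ranks $n-1+\alpha$ and $n-1+\beta$, as we see over $K$. Let $M$ be the matrix of the pairing
\[
eAf\times fAe\to R,\qquad(u,v)\mapsto\chi_S(uv).
\]
Take a geometric point of $\Spec(R)$ with field $F$, and let $D$ be as in \eqref{eq:D} for the image of $e$. The algebra $eA^Fe$ annihilates all other simple modules, so the pairing specializes to $\chi_D(uv)$. Since $A^F\to\End_F(D)$ is onto, the rank of $M$ at this point is $\dim D-1$.

By \eqref{eq:D} we have $\dim D\le n$, with equality exactly when $S$ is stable. So $n\geq2$, the minors of $M$ of size $n$ vanish, and those of size $n-1$ generate an $\fm$-primary ideal. Theorem \ref{thm:bruns} gives
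\[
d\le(n-1+\alpha)+(n-1+\beta)-2(n-1)+1=\alpha+\beta+1 .
\]

\subsection{The closed fiber of $Y$ is empty}\label{sec:empty}

Now $Y$ is an affine scheme lying over $U$. On $U$ the form $(x,y)\mapsto\chi_S(xy)$ has constant rank $n^2$. As $U$ is reduced, its kernel $I$ is a subbundle of $A|_U$, and it is a two-sided ideal. At a geometric point $I$ is the annihilator of the reduction of $S$. So $B=A|_U/I$ is an Azumaya algebra of degree $n$.

Let $Y_0$ be the $U$-scheme of rank one idempotents of $B$, and let $Z$ be the Severi--Brauer scheme of $B$. We have morphisms
\[
Y\longrightarrow Y_0\longrightarrow Z\overset{\pi}{\longrightarrow}U,
\]
where the second sends an idempotent to the ideal it generates on one side. \'Etale locally on $U$, the scheme $Z$ parametrizes lines in a free module of rank $n$, and $Y_0$ parametrizes lines with a complement. So $Y_0\to Z$ is \'etale locally a bundle of affine spaces of dimension $n-1$.

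\begin{lemma}\label{lem:bundle}
\'Etale locally on $Y_0$, the morphism $Y\to Y_0$ is a trivial bundle of affine spaces of dimension $\alpha+\beta$.
\end{lemma}

\begin{proof}
Take a geometric point of $U$ with field $F$. By stability, the points of $Y$ over it are the idempotents of $A^F$ which have rank one on the reduction of $S$ and annihilate all other simple modules. Hence $Y\to Y_0$ is surjective, and
\begin{equation}\label{eq:cong}
\text{two points of $Y(F)$ with the same image are congruent modulo }\Jac A^F .
\end{equation}
The morphism is also smooth. Indeed, if $T\to T_0$ is a surjection of rings over $U$ with nilpotent kernel, then $A^T\to A^{T_0}\times_{B^{T_0}}B^T$ is surjective with nilpotent kernel, so idempotents lift along it.

We can therefore cover $Y_0$ by affine \'etale charts $\Spec(T)$ over which there is a section $e\in Y(T)$. Put $f=1-e$. We claim that the pullback of $Y$ to such a chart is the vector bundle $eIf\oplus fIe$. The following computation takes place over an arbitrary $T$-algebra.

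For $u\in eIf$ and $v\in fIe$ we have $u^2=v^2=0$. Put
\[
y(u,v)=(1+v)(1+u)\,e\,(1-u)(1-v)=(e+v)(e+uv-u).
\]
This idempotent is conjugate to $e$ and congruent to $e$ modulo $I$.

Conversely, let $y$ be a point of $Y$ congruent to $e$ modulo $I$. By \eqref{eq:cong} the element $p=eye$ is invertible in $eAe$ at every geometric point, hence invertible. If $y=y(u,v)$, the formula above forces
\[
u=-eyf,\qquad v=fye\,p^{-1}.
\]
So define $u$ and $v$ in this way. Then $ye=(e+v)p$ and $ey=p-u$. Hence $p=(ey)(ye)=(p-uv)p$, which gives $p=e+uv$ and $y(u,v)=(ye)p^{-1}(ey)$. It follows that $y\cdot y(u,v)=y(u,v)\cdot y=y(u,v)$, so $y-y(u,v)$ is idempotent. By \eqref{eq:cong} it lies in the radical at every geometric point. It is therefore zero, and the claim follows.

Finally, $T$ is flat over $R$, so the rank of $eIf\oplus fIe$ can be computed at geometric points over $K$. There $e$ is a primitive idempotent belonging to $S$ and $I$ is the annihilator of $S$. Thus $eIf=eJf$ and $fIe=fJe$, where $J$ is the radical, and the rank is $\alpha+\beta$.
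\end{proof}

Let $\ell$ be a prime invertible in $R$. By Lemma \ref{lem:bundle} and homotopy invariance of \'etale cohomology, $Y$ and $Z$ have the same cohomology with coefficients in $\ZZ/\ell$. The morphism $\pi$ is smooth and proper, with geometric fibers $\mathbb P^{n-1}$. So $R^q\pi_*(\ZZ/\ell)$ vanishes for $q>2(n-1)$, and it is isomorphic to $\ZZ/\ell$ for $q=2(n-1)$. The Leray spectral sequence and Theorem \ref{thm:gabber}(a) now give
\[
H^{2d-1+2(n-1)}(Y,\ZZ/\ell)\cong H^{2d-1}(U,\ZZ/\ell)\neq0 .
\]
On the other hand, $Y$ is affine and its fibers have dimension at most $2(n-1)+\alpha+\beta$. Theorem \ref{thm:gabber}(b) yields
\[
2d-1+2(n-1)\le d+2(n-1)+\alpha+\beta,
\]
that is, $d\le\alpha+\beta+1$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Part (a) was proved in \S\S\ref{sec:complete}--\ref{sec:empty}, and (c) is Example \ref{ex:munn}.

For (b), let $R'$ be a sufficiently large finite extension of $R$. By Theorem \ref{thm:locus}(c), $\GeoEx(A^{R'})$ is the preimage of $\GeoEx(A)$. Let $\fp$ be the generic point of a component of $\GeoEx(A)$. By going up and incomparability there is a prime $\fp'$ of $R'$ over $\fp$ of the same height, and it is minimal in $\GeoEx(A^{R'})=\bigcup_S\Ex(S)$. So $\fp'$ is minimal in some $\Ex(S)$, and (a) applies.
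\end{proof}

\section{Purity}\label{sec:purity}

To construct counterexamples we twist a constant family over the punctured plane by a unipotent inner automorphism.

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Let $J=\Jac\Lambda$. If (a) holds, then $\delta(S)=0$ for all $S$, and Theorem \ref{thm:codim} gives (b).

Suppose that $eJ(1-e)=0$ for all idempotents $e$. Then $e\Lambda e'=0$ for any two orthogonal primitive idempotents which are not conjugate. So $\Lambda$ is a product of algebras $\Mat_n(C)$ with $C$ local. If $n\ge2$, then $\Jac C\cong E_{11}JE_{22}=0$. Hence (a) holds.

So if (a) fails, there are an idempotent $e$ and an element $0\neq u\in eJ(1-e)$. We have $u^2=0$ and $[u,e]=-u$. Let $h\ge1$ be such that $u\in J^h\setminus J^{h+1}$. Put $R=k[s,t]$ and $g=1+u/(st)$, and define
\[
A=(\Lambda\otimes R_s)\cap g^{-1}(\Lambda\otimes R_t)\,g\ \subseteq\ \Lambda\otimes R_{st}.
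\]
This is an $R$-algebra. It is a finite module, since $(st)^2A\subseteq\Lambda\otimes R$. Its localizations are $A_s=\Lambda\otimes R_s$ and $A_t=g^{-1}(\Lambda\otimes R_t)g$. As $A=A_s\cap A_t$, the sequence $s,t$ is regular on $A$. Hence $A$ is projective by the Auslander--Buchsbaum formula, and so it is free by Seshadri's theorem. Away from the origin the fibers are scalar extensions of $\Lambda$. Thus all fibers split, and $\DecEx(A)$ contains at most the origin.

Since $g\equiv1$ modulo $J$, reduction modulo $J$ defines a morphism $A\to(\Lambda/J)\otimes R$, which we write as $x\mapsto\ol x$. It provides $R$-free forms of the simple $A^K$-modules. Assume that the decomposition matrix at the origin is trivial. Then $x\mapsto\ol x(0,0)$ maps $A$ onto $\Lambda/J$, so there is an $x\in A$ with $\ol x(0,0)=\ol e$. Modulo $J^{h+1}$ we have $uxu\equiv0$, and therefore
\[
gxg^{-1}-x\equiv\frac{[u,x]}{st}.
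\]
The class of $[u,x]$ depends only on $\ol x$. It is a polynomial in $s$ and $t$ with constant term $[u,e]=-u$. So the coefficient of $s^{-1}t^{-1}$ on the right side is non-zero. On the left side it is zero, because $gxg^{-1}$ involves no negative power of $s$, and $x$ involves no negative power of $t$. This contradiction shows that $\DecEx(A)$ is the origin, and (b) fails.
\end{proof}

\section{Restricted rational Cherednik algebras}\label{sec:cherednik}

We show that, away from $\cE$, differentiation with respect to the parameters extends to the algebra. The following lemma then applies. It is a variant of the standard argument that a coherent module with a connection is locally free.

\begin{lemma}\label{lem:der}
Let $R=\CC[c_1,\dots,c_r][1/q]$ with $q\neq0$, and let $B$ be an $R$-algebra which is finitely generated as a module. Suppose that each $\partial/\partial c_i$ extends to a derivation of $B$. Then $\dim B(c)/\Jac B(c)$ is the same at all closed points $c$.
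\end{lemma}

\begin{proof}
A non-zero ideal of $R$ which is stable under all $\partial=\partial/\partial c_i$ is the unit ideal. Suppose that a matrix $G$ over $R$ satisfies an equation $\partial G=MG+GM'$ for each $\partial$, with matrices $M,M'$ over $R$. Then its ideals of minors are stable, so $G$ has constant rank.

This applies to a presentation matrix of $B$, because a derivation $\theta$ extending $\partial$ lifts to the generators and preserves the relations. So $B$ is projective. Let $\tr$ be the trace of its regular representation. Computing in a local basis shows that $\partial\tr(b)=\tr(\theta b)$. Hence the matrix $(\tr(b_kb_l))$, formed with generators $b_k$ of $B$, satisfies an equation of the same kind and has constant rank. In characteristic zero its rank at $c$ is $\dim B(c)/\Jac B(c)$.
\end{proof}

\subsection{Known results}

Let $\mathfrak h$ be the reflection representation of $W$. Let $\bH$ be the generic rational Cherednik algebra at $t=0$, let $\bZ$ be its center, and put $\cX=\Spec(\bZ)$. The algebra $\bH$ is $\ZZ$-graded, with $\mathfrak h^*$ in degree $1$, $\mathfrak h$ in degree $-1$, and $W$ and $\CC[\cC]$ in degree $0$. The restricted algebra $\ol\bH$ is the quotient of $\bH$ by the ideal generated by the central subsets $\CC[\mathfrak h]^W_+$ and $\CC[\mathfrak h^*]^W_+$. Put $\varepsilon=|W|^{-1}\sum_{w\in W}w$. A superscript $\circ$ denotes restriction to the affine variety $\cC^\circ=\cC\setminus\cE$. We use the following facts.

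\begin{enumerate}
\item[(C1)] The ring $\bZ$ is a normal domain. Both $\bZ$ and $\bH$ are finite and free over $\CC[\cC]\otimes\CC[\mathfrak h]^W\otimes\CC[\mathfrak h^*]^W$, and $\bH=\End_\bZ(\bH\varepsilon)$; see \cite{EG,BR}. In particular, $\bH$ and its summand $\bH\varepsilon$ are maximal Cohen--Macaulay $\bZ$-modules.

\item[(C2)] Let $\nu:\cY\to\cC$ be the universal Poisson deformation of a $\mathbb Q$-factorial terminalization of $(\mathfrak h\oplus\mathfrak h^*)/W$. There is a projective morphism $\cY\to\cX$ over $\cC$, equivariant for a $\CC^\times$-action which contracts $\cX$ to a point over $0\in\cC$. At every point of $\cY_0=\nu^{-1}(0)$ the family $\nu$ is analytically locally trivial. See \cite[Remark 10]{Na}, \cite[Theorem 1.4]{Be} and \cite[\S\S2--3]{BST}.

\item[(C3)] The morphism $\cY_c\to\cX_c$ is an isomorphism if and only if $c\notin\cE$. This is the main theorem of \cite{BST}. For such $c$ the symplectic variety $\cX_c$ is terminal, so its singular locus has codimension at least four \cite[\S2]{BST}.
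\end{enumerate}

\subsection{Extending vector fields}

\begin{lemma}\label{lem:lift}
Every constant vector field $\partial$ on $\cC$ extends to a derivation of $\bH^\circ$ of degree zero.
\end{lemma}

\begin{proof}
Consider the map of coherent sheaves $\mathcal T_\cY\to\nu^*\mathcal T_\cC$, where $\mathcal T$ denotes the sheaf of derivations. By local triviality it is surjective after completion at each point of $\cY_0$. So the support of its cokernel is a closed $\CC^\times$-stable set disjoint from $\cY_0$. The image of this set in $\cX$ is closed and stable, and it misses the point to which $\cX$ contracts. Hence it is empty, and the map is surjective.

By (C3) the morphism $\cY^\circ\to\cX^\circ$ is finite and birational, so it is an isomorphism by normality. As $\cX^\circ$ is affine, $\partial$ extends to a derivation $\xi$ of $\bZ^\circ$.

Let $V$ be the smooth locus of $\cX^\circ$. By (C3) and flatness over $\cC$, its complement has codimension at least four. By (C1), $\bH\varepsilon$ restricts to a vector bundle $\mathcal P$ on $V$, and $\bH$ restricts to its sheaf of endomorphisms $\mathcal End(\mathcal P)$. Since $\bH$ is maximal Cohen--Macaulay, its local cohomology along the complement of $V$ vanishes in degrees less than four. Thus
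\[
H^0(V,\mathcal End(\mathcal P))=\bH^\circ,\qquad H^1(V,\mathcal End(\mathcal P))=0 .
\]
Locally on $V$ there are $\CC$-linear operators $\nabla$ on $\mathcal P$ with $\nabla(zp)=\xi(z)p+z\nabla(p)$ for functions $z$ and sections $p$. They form a torsor under $\mathcal End(\mathcal P)$, so one exists globally. The commutator with $\nabla$ is a derivation of $\bH^\circ$ extending $\xi$.

A derivation of a finitely generated graded algebra is a finite sum of homogeneous derivations. As $\CC[\cC^\circ]$ lies in degree zero and is preserved by $\partial$, the component of degree zero still extends $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cherednik}]
Both sets are closed, so it suffices to compare their closed points.

Let $B$ be the quotient of $\bH^\circ$ by the ideal generated by all homogeneous central elements of non-zero degree. It is a quotient of $\ol\bH{}^\circ$. The kernel of $\ol H_c\to B(c)$ is generated by homogeneous central elements of non-zero degree in a finite-dimensional graded algebra, so it is nilpotent. Hence $\ol H_c$ and $B(c)$ have the same semisimple quotient.

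The derivations of Lemma \ref{lem:lift} preserve the center and the grading, so they descend to $B$. By Lemma \ref{lem:der}, $\dim\ol H_c/\Jac\ol H_c$ is constant on $\cC^\circ$. Since $\cC^\circ$ meets the dense open set $\DecGen(\ol\bH)$, Theorem \ref{thm:locus} and Corollary \ref{cor:gates} give $\cC^\circ\subseteq\DecGen(\ol\bH)$. So $\DecEx(\ol\bH)\subseteq\cE$.

The opposite inclusion is known \cite{Th2}, and we recall the reason. Let the decomposition matrix at $c$ be trivial. Lift a complete set of orthogonal primitive idempotents $e_i$ of $\ol H_c$ to the completion at $c$. By triviality each $e_i$ has rank one on one simple module of the generic fiber and annihilates the others, so it stays primitive there. The corners $e_i\ol\bH e_j$ over the completion are free, so the same ones are non-zero in both fibers. These corners determine the blocks. Hence $\ol H_c$ has the generic number of blocks, and $c\notin\cE$.
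\end{proof}

\section{Open questions}\label{sec:questions}

We close with three problems which our results do not settle.

\begin{enumerate}
\item[(1)] The bound $1+\delta(S)$ is optimal in terms of $\dim S$, $\alpha(S)$ and $\beta(S)$. What is the largest codimension which occurs for a given generic fiber $\Lambda$? Theorem \ref{thm:purity} decides only when it exceeds one.

\item[(2)] The extremal base rings in Example \ref{ex:munn} are singular when $\alpha$ and $\beta$ are both positive. Does the bound $1+\max(\alpha(S),\beta(S))$ hold over regular rings?

\item[(3)] Theorem \ref{thm:cherednik} describes the open stratum for restricted rational Cherednik algebras. Do the dimensions of the simple $\ol H_c$-modules depend only on the set of Calogero--Moser hyperplanes containing $c$?
\end{enumerate}

\begin{thebibliography}{EGA}

\bibitem[Be]{Be} G. Bellamy, Counting resolutions of symplectic quotient singularities, Compos. Math. 152 (2016), 99--114.

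\bibitem[BST]{BST} G. Bellamy, T. Schedler and U. Thiel, Hyperplane arrangements associated to symplectic quotient singularities, Banach Center Publ. 116 (2018); arXiv:1702.04881.

\bibitem[BR]{BR} C. Bonnaf\'e and R. Rouquier, Cherednik algebras and Calogero--Moser cells, arXiv:1708.09764.

\bibitem[BY]{BY} K. A. Brown and M. T. Yakimov, Azumaya loci and discriminant ideals of PI algebras, Adv. Math. 340 (2018), 1219--1255.

\bibitem[Br]{Br} W. Bruns, The Eisenbud--Evans generalized principal ideal theorem and determinantal ideals, Proc. Amer. Math. Soc. 83 (1981), 19--24.

\bibitem[BV]{BV} W. Bruns and U. Vetter, Determinantal rings, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002), 243--348.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, On the connectedness of degeneracy loci and special divisors, Acta Math. 146 (1981), 271--283.

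\bibitem[Ga]{Ga} P. Gabriel, Finite representation type is open, in: Representations of algebras, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem[Ge]{Ge} M. Geck, Representations of Hecke algebras at roots of unity, Ast\'erisque 252 (1998), 33--55.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, Characters of finite Coxeter groups and Iwahori--Hecke algebras, Oxford University Press, 2000.

\bibitem[GR]{GR} M. Geck and R. Rouquier, Centers and simple modules for Iwahori--Hecke algebras, in: Finite reductive groups, Progr. Math. 141, Birkh\"auser, 1997, 251--272.

\bibitem[Gr]{Gr} W. Graham, Nonemptiness of symmetric degeneracy loci, Amer. J. Math. 127 (2005), 261--292.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, Publ. Math. IH\'ES 11 (1961).

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014); arXiv:1207.3648.

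\bibitem[Mu]{Mu} W. D. Munn, On semigroup algebras, Proc. Cambridge Philos. Soc. 51 (1955), 1--15.

\bibitem[Na]{Na} Y. Namikawa, Poisson deformations and birational geometry, J. Math. Sci. Univ. Tokyo 22 (2015); arXiv:1305.1698.

\bibitem[Th1]{Th1} U. Thiel, Decomposition matrices are generically trivial, Int. Math. Res. Not. (2016); arXiv:1402.5122.

\bibitem[Th2]{Th2} U. Thiel, Blocks in flat families of finite-dimensional algebras, Pacific J. Math. 295 (2018); arXiv:1510.06181.

\bibitem[Th3]{Th3} U. Thiel, CHAMP: a Cherednik algebra Magma package, LMS J. Comput. Math. 18 (2015); arXiv:1403.6686.

\end{thebibliography}

\end{document}
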